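\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\EL}{\mathbf E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{The Planar Zaporozhets--Tarasov Inequality\\
for All Positive Moments and for the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every planar convex body and every $p>0$, the $p$th moment of the distance
between two independent uniform interior points is shown to be strictly smaller
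than the same moment for two boundary points. The corresponding inequality
between power means persists for the geometric mean and for an interval of
negative exponents independent of the body. For thin bodies we find the exact
critical exponent, $(\sqrt{17}-5)/2$. Small exponents cannot be treated one
projection at a time. We handle them through an identity that expresses
boundary energies in terms of the two caps cut off by a random line.
\end{abstract}

\noindent\textbf{Keywords:} convex body, moments of the distance, logarithmic
energy, random chord, Pleijel identity.

\section{Introduction}

The Zaporozhets--Tarasov inequality says that two random points on the boundary
of a planar convex body are farther apart, on average, than two random points
inside it. We ask for which powers of the distance this remains true. The main
obstacle lies at short range, where the comparison is reversed: two boundary
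points are within a small distance $R$ with probability of order $R$, and two
interior points with probability of order $R^2$. The smaller the exponent, the
more such pairs count.

D.~N.~Zaporozhets and A.~S.~Tarasov conjectured the inequality for the first
moment in 2019; see~\cite{Tok22,Lot26}. It was proved independently by
M.~Kukushkin~\cite{Kuk} and E.~Shen~\cite{Shen1}, and Shen also obtained the
second moment. Both proofs compare the projections of the two measures onto a
fixed line. The extension to all $p\geq1$ is stated as a conjecture
in~\cite{Lot26} and as the main open question in~\cite{Kuk}.

A.~S.~Lotnikov proved that extension for centrally symmetric
bodies~\cite{Lot25}, and for any given body once $p$ is large
enough~\cite{Lot26}. A.~S.~Tokmachev~\cite{Tok26} treated $p\geq1$ for bodies
whose area and boundary have the same centroid. In dimensions three and higher
the inequality is false~\cite{Shen1,Lot26}.

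A second approach to the first moment goes through the perimeter $P(K)$. The
interior mean distance is less than $P(K)/6$ by a theorem of Bonnet, Gusakova,
Th\"ale, and Zaporozhets~\cite{BGTZ}, and Shen~\cite{Shen2} recently showed that
the boundary mean distance is greater than $P(K)/6$.

The present paper covers all $p>0$ with no assumption on the body, and continues
past $p=0$. We use both earlier approaches. The new ingredients are a
\emph{slab lemma} for large exponents, a \emph{cap identity} for the logarithm,
and an interpolation between the exponents $0$ and $1$.

\subsection{Notations and conventions}

Monotonicity is meant in the weak sense, and subscripts $1,2$ on a random
variable indicate independent copies. Symbols not listed below are local to the
section or proof in which they are introduced.
\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
notation & meaning\\
\midrule
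$|K|,\ P(K)$ & area and perimeter of $K$\\
$I,\ B$ & uniform points in $K$ and, by arc length, on $\partial K$\\
$U$ & a uniform point of $[0,1]$\\
$\gamma_p$ & $\E|U_1-U_2|^p=2/((p+1)(p+2))$\\
$\varphi_p(t)$ & $(t^p-1)/p$ for $p\neq0$, and $\log t$ for $p=0$\\
$e_\theta,\ w(\theta)$ & a unit vector and the width of $K$ along it\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Structure of the paper}

The results are stated in Section~\ref{sec:statement}, and
Section~\ref{sec:geometry} collects the geometric preliminaries. The cases
$p\geq1$, $p=0$, and $0<p<1$ occupy Sections~\ref{sec:one}, \ref{sec:log},
and~\ref{sec:small}. Negative exponents are treated in
Section~\ref{sec:completion}, and Section~\ref{sec:conclusion} records what
remains open. The slab lemma is proved in Appendix~\ref{app:slab}.

\section{Statement of the result}\label{sec:statement}

Let $K\subset\R^2$ be a convex body, that is, a compact convex set with interior
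points. For $p>-1$ put
\[
 \Delta_p=\Delta_p(K)=\E\varphi_p(|B_1-B_2|)-\E\varphi_p(|I_1-I_2|).
\]
Thus $\Delta_p>0$ exactly when the power mean of order $p$ of the distance is
larger on the boundary.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0<0$ such that $\Delta_p(K)>0$ for every planar
convex body $K$ and every $p\geq p_0$. In particular,
\[
 \E|I_1-I_2|^p<\E|B_1-B_2|^p\qquad\text{for all }p>0.
\]
For the logarithm,
\[
 \E\log|B_1-B_2|-\E\log|I_1-I_2|\geq\frac{|K|}{25P(K)^2}.
\]
\end{theorem}

\begin{theorem}[critical exponent for thin bodies]\label{thm:thin}
Let $p_*=(\sqrt{17}-5)/2=-0.438\ldots$
\begin{itemize}
\item[(a)] For every $p_1>p_*$ there is $\eta>0$ such that $\Delta_p(K)>0$
whenever $p\geq p_1$ and $|K|\leq\eta P(K)^2$.
\item[(b)] If $-1<p<p_*$, then $\Delta_p<0$ for all sufficiently thin rectangles.
\end{itemize}
\end{theorem}

\begin{remark}[failure of the directional comparison]
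Project a thin rectangle onto its short side, rescaled to $[0,1]$. The interior
point is uniform, while the boundary point is essentially $0$ or $1$ with equal
probabilities. The $p$th moments of the two distances are $\gamma_p$ and nearly
$1/2$, and $\gamma_p>1/2$ for $0<p\leq1/2$. So Theorem~\ref{thm:main} does not
hold direction by direction.
\end{remark}

The sign of $\Delta_p$ is invariant under homotheties. From now on, unless stated
otherwise,
\[
 P(K)=2,\qquad \delta=|K|\in(0,1/\pi],\qquad
 D=\operatorname{diam}K\in[2/\pi,1).
\]

\subsection*{Idea of the proof}

For $p\geq1$ we compare projections. For $p=0$ both measures are compared with
the unit segment, for which $\E\log|U_1-U_2|=-3/2$. We show that
\[
 \E\log|I_1-I_2|\leq-\tfrac32+0.67\,\delta,\qquad
 \E\log|B_1-B_2|\geq-\tfrac32+0.68\,\delta.
\]
For $0<p<1$ we replace $R^p$ by a secant. This writes $\Delta_p$ as a positive
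combination of $\Delta_0$ and $\Delta_1$ plus an error. At short range the error
has the favourable sign, precisely because the comparison is reversed there. At
long range it is absorbed by a quantitative lower bound for $\Delta_1$.

\section{Geometric reduction}\label{sec:geometry}

Call a pair $(f,g)$ of distinct probability densities on an interval
\emph{admissible} if $f$ decreases and $g$ increases. We normally take the
interval to be $[0,1]$. Let $F,G$ be the distribution functions, and set
\[
 H=F-G,\quad d=\int H,\quad h=\frac Hd,\quad q=\frac{f+g}2,\quad M=\frac{F+G}2 .
\]
The function $H$ is concave and vanishes at both ends. Let $\alpha,\beta,X,Y$ be
independent with densities $f,g,h,q$. Then $d=\E\beta-\E\alpha\in(0,1]$.

We use the reduction of~\cite{Kuk,Shen1}. If $e_\theta$ is not normal to a
segment of $\partial K$, which excludes countably many directions, write
$K=\{(wx,y):0\leq x\leq1,\ -u_2(x)\leq y\leq u_1(x)\}$ with the first axis along
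$e_\theta$ and $u_1,u_2$ concave. The pair
\[
 f,\,g=\frac12\sum_{i=1}^2\Bigl(\sqrt{w^2+u_i'^2}\pm u_i'\Bigr)
\]
is admissible, $H$ is the chord length, $d=\delta/w$, and $wX,wY$ are the
projections of $I,B$. The integral
$\int_0^\pi|\langle z,e_\theta\rangle|^p\dd\theta$ is a positive multiple of
$|z|^p$, and equals $2|z|$ for $p=1$. By Cauchy's formula $w(\theta)$ is a
probability mixture of translates of $|\cos\theta|$, so
\begin{equation}\label{eq:width}
 \int_0^\pi w\dd\theta=2,\qquad\int_0^\pi w^2\dd\theta\leq\frac\pi2 .
\end{equation}

\begin{lemma}[concave densities]\label{lem:concave}
Let $X$ have a concave density $h$ on $[0,1]$.
\begin{itemize}
\item[(a)] For convex $\Phi$ we have $\int\Phi(h)\leq\int_0^1\Phi(2x)\dd x$. In
particular $h\leq2$, $\int h^2\leq\frac43$, $\int h^3\leq2$, and
$\int h^4\leq\frac{16}5$.
\item[(b)] If $V$ is convex and symmetric about $\frac12$, then
$\int Vh\leq\int V$.
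\item[(c)] $\Prob\{|X_1-X_2|>R\}\leq(1-R)_+^2$ for $R\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two parts are classical. The density $h$ is a mixture of the
triangular densities $\Lambda_s$ with apex at $s\in[0,1]$, and $\Lambda_s(U)$ is
uniform on $[0,2]$. This gives~(a). Part~(b) is Chebyshev's inequality for $V$
and $h(x)+h(1-x)$ on $[0,\frac12]$. For~(c), let $J_\tau=\{h>\tau\}$ and
$h_\tau=(h-\tau)_+$. Then
\[
 h(x)h(y)=\int_0^\infty\bigl(\mathbf 1_{J_\tau}(x)h_\tau(y)
 +\mathbf 1_{J_\tau}(y)h_\tau(x)\bigr)\dd\tau .
\]
The function $y\mapsto|\{x\in J_\tau:|x-y|>R\}|$ is convex and symmetric on
$J_\tau$. By~(b), each term of the mixture puts at most the fraction
$(1-R/|J_\tau|)_+^2\leq(1-R)_+^2$ of its mass on $\{|x-y|>R\}$.
\end{proof}

Put $\lambda(\theta)=(12\Var\langle I,e_\theta\rangle)^{1/2}$. In principal axes
$\lambda(\theta)^2=\lambda_1^2\cos^2\theta+\lambda_2^2\sin^2\theta$. Define
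\[
 S(\delta)=\sqrt{1-\tfrac\pi2\delta}+\frac{2\delta/\sqrt3}{\sqrt{1-\frac\pi2\delta}},
 \qquad L(\delta)=S(\delta)-(4-\pi)\frac{2\delta/\sqrt3}{S(\delta)}.
\]

\begin{lemma}[variance bounds]\label{lem:variance}
If $c$ is the midpoint of the projection of $K$ onto $e_\theta$, then
\begin{equation}\label{eq:variance}
 12\,\E(\langle I,e_\theta\rangle-c)^2\leq1-\tfrac\pi2\delta .
\end{equation}
Moreover, $\lambda_1+\lambda_2\leq S(\delta)$ and
$\frac12\int_0^\pi\lambda(\theta)\dd\theta\leq L(\delta)$. The functions $\log S$
and $L$ are convex on $[0,1/\pi]$.
\end{lemma}

\begin{proof}
\step{Step 1: one direction.}
Take $c=0$, and let $\sigma(x)$ be the average of the chord lengths of $K$ over
$x$ and $-x$. The body $\{|y|\leq\sigma(x)/2\}$ has the same area and second
moment as $K$. Its perimeter is at most $2$, by convexity of arc length. Let
$\omega(y)=|\{\sigma>y\}|$. The left side of~\eqref{eq:variance} is
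$\int\omega^3/\int\omega$. For $0<s<\max\sigma$, a lower bound for half the
perimeter gives
\begin{align*}
 1\geq\int_0^s\sqrt{1+\omega'^2}\dd y+\omega(s)
 &\geq\int_0^s\Bigl(\sqrt{1-y^2/s^2}-\frac ys\,\omega'\Bigr)\dd y+\omega(s)\\
 &=\frac{\pi s}4+\frac1s\int_0^s\omega\dd y .
\end{align*}
Hence the decreasing function $\omega$ is majorized by $1-\pi y/2$, cut off where
its integral reaches $\delta$. At the cut this function equals
$\sqrt{1-\pi\delta}$. By the Hardy--Littlewood--P\'olya inequality,
$\int\omega^3\leq(1-(1-\pi\delta)^2)/(2\pi)$, which is~\eqref{eq:variance}.

\step{Step 2: the covariance ellipse.}
Triangles maximize the planar isotropic constant: the covariance determinant of
$I$ is at most $|K|^2/108$; see~\cite{CCG}. Thus
$\lambda_1\lambda_2\leq2\delta/\sqrt3\leq1-\frac\pi2\delta$. Increase
$\lambda_1,\lambda_2$, keeping $\lambda_i^2\leq1-\frac\pi2\delta$, until their
product is $2\delta/\sqrt3$. Their sum is then at most $S$. With
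$k=(\lambda_1-\lambda_2)^2/(\lambda_1+\lambda_2)^2$, the Gauss--Kummer series for
the perimeter of an ellipse gives
\[
 \frac12\int_0^\pi\lambda\dd\theta
 =\frac\pi4(\lambda_1+\lambda_2)\sum_{n\geq0}\binom{1/2}n^2k^n
 \leq\lambda_1+\lambda_2-(4-\pi)\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}
 \leq L,
\]
because the series is convex in $k$ and equals $4/\pi$ at $k=1$.

Finally, $S=(1-c'\delta)(1-\frac\pi2\delta)^{-1/2}$ with
$c'=\frac\pi2-\frac2{\sqrt3}$. Put $u=\frac\pi2/(1-\frac\pi2\delta)$ and
$v=c'/(1-c'\delta)<u/3$. Then $(\log S)'=u/2-v>0$ and
$(\log S)''=u^2/2-v^2>(u/2-v)^2$. So $\log S$ and $S$ are convex, while $1/S$ is
decreasing and concave. Hence $\delta/S$ is concave and $L$ is convex.
\end{proof}

\section{One-dimensional comparison}\label{sec:one}

For a centrally symmetric body, a central slab contains at least as large a share
of the area as of the perimeter~\cite{Lot25,Lot26}. The next lemma, proved in
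Appendix~\ref{app:slab}, restricts the position of the slabs for which this fails
in general.

\begin{lemma}[slab lemma]\label{lem:slab}
Let $(f,g)$ be admissible, $p\geq2$, and $v(x)=\E|x-Y|^p$. If an interval
$J=[x_1,x_2]\subset[0,1]$ satisfies $\Prob\{Y\in J\}>\Prob\{X\in J\}$, then
\[
 \bigl(H(x_2)-H(x_1)\bigr)\bigl(v(x_1)-v(x_2)\bigr)>0 .
\]
\end{lemma}

\begin{proposition}\label{prop:one}
For every admissible pair and every $p\geq1$,
\[
 \E|X_1-X_2|^p<\E|Y_1-Y_2|^p .
\]
Moreover, with $\lambda=(12\Var X)^{1/2}$,
\begin{equation}\label{eq:gini}
 \E|X_1-X_2|\leq\frac\lambda3\leq\E|Y_1-Y_2|-\frac{d^2}6 .
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 we assume $1\leq p\leq2$, and in Steps 4--5 we assume $p\geq2$.

\step{Step 1: the bound $\E|X_1-X_2|^p\leq\gamma_p\lambda^p$.}
Let $c=\E X$, and assume $c\leq\frac12$ by symmetry. The function $h(c+x)+h(c-x)$
is even and concave on $[-c,c]$. Also $h$ decreases on $[2c,1]$, since a density
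that increases on $[0,z]$ has mean at least $z/2$. So $|X-c|$ has a decreasing
density. By Khinchin's representation~\cite{Khi} it is distributed as $ZU$, with
$Z\geq0$ independent of $U$ and $\E Z^2=\lambda^2/4$.

The even function $v_0(x)=\E|x-\lambda(U-\frac12)|^p$ has a second derivative that
decreases in $|x|$. Hence $v_0(\sqrt{\,\cdot\,})$ is concave, and Jensen's
inequality gives $\E v_0(ZU)\leq\E v_0(\lambda U/2)=\gamma_p\lambda^p$. Since
$|x|^p$ is conditionally negative definite,
\[
 \E|X_1-X_2|^p\leq2\E v_0(X-c)-\gamma_p\lambda^p\leq\gamma_p\lambda^p .
\]

\step{Step 2: the first moment with a remainder.}
Write $\alpha=(1-a)U_1$ and $1-\beta=(1-b)U_2$, with $a,b\in[0,1)$ independent of
$U_1,U_2$. Their means satisfy $\bar a+\bar b=2d$. Put
\[
 s=\E\bigl[(1-a)(a-\bar a)^2\bigr]+\E\bigl[(1-b)(b-\bar b)^2\bigr].
\]
The two terms are four times the third central moments of $\alpha$ and $-\beta$.
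Following Shen~\cite{Shen1}, integrate by parts to get
$3d\,\E(X-m)^2=\E(\beta-m)^3-\E(\alpha-m)^3$ for $m=\E Y$. Expanding the cubes,
\[
 \Var X\leq\E(X-m)^2=\Var Y-\frac{d^2}6-\frac s{12d}.
\]
Let $\varpi(x)=M(x)-x$. Then
\begin{align*}
 \E|Y_1-Y_2|&=2\int M(1-M)=\frac13+2\int(1-2x)\varpi-2\int\varpi^2,\\
 \Var Y&=\frac1{12}+\int(1-2x)\varpi-\Bigl(\int\varpi\Bigr)^2 .
\end{align*}
So $\E|Y_1-Y_2|=\frac16+2\Var Y-2\Var\varpi(U)$. Now $2\varpi$ is the difference
of the nonnegative concave functions $F-x$ and $x-G$. By
Lemma~\ref{lem:concave}(a), the standard deviation of each is at most $1/\sqrt3$
times its mean. The means add up to $d$, so $\Var\varpi(U)\leq d^2/12$. Therefore
\begin{equation}\label{eq:slack}
 3\E|Y_1-Y_2|\geq\frac{1+\lambda^2}2+\frac{d^2}2+\frac s{2d}
 \geq\lambda+\frac{d^2}2+\frac s2 .
\end{equation}
This proves~\eqref{eq:gini}.

\step{Step 3: passage from $1$ to $p$.}
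Let $V(x)=\frac{p+2}p\bigl(x^{p+1}+(1-x)^{p+1}-1\bigr)$, and take $U_i=M(Y_i)$.
Then
\[
 \E\bigl[(Y_1-Y_2)\operatorname{sgn}(U_1-U_2)|U_1-U_2|^{p-1}\bigr]=\gamma_p\nu,
 \qquad \nu=-\int_0^1V(M(x))\dd x .
\]
H\"older's inequality gives $\E|Y_1-Y_2|^p\geq\gamma_p\nu^p$, so it suffices to
show that $\nu>\lambda$. Put $W(x)=V(x)+6x(1-x)$. Then
$\nu=3\E|Y_1-Y_2|-\int W(M)$.

The function $W$ is symmetric about $\frac12$, and $W(0)=\int W=0$. Also
\[
 0\leq W'(0)=3-p-\frac2p<0.172,\qquad
 W''\leq(p+1)(p+2)2^{2-p}-12<\frac12 .
\]
For the last bound, the logarithm of the product is concave in $p$; compare it
with its tangent at $p=\frac32$. On $[0,\frac12]$ the derivative $W'$ is convex
and vanishes at $\frac12$. Hence $W(x)\leq W'(0)x(1-x)$ there, and $W$ first
increases and then decreases. It follows that $\int_0^xW$ is nonnegative for
$x\leq\frac12$ and, by symmetry, nonpositive for $x\geq\frac12$. Thus
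\[
 -\E[W(\alpha)\mid a]=\frac1{1-a}\int_0^aW
 \leq0.115\,a^2\mathbf 1_{\{a\leq1/2\}}
 \leq0.115\Bigl(\tfrac43\bar a^2+8(1-a)(a-\bar a)^2\Bigr),
\]
and likewise for $\beta$. We have $\bar a^2+\bar b^2\leq4d^2$ and
$\int\varpi^2\leq\frac14\int H^2\leq d^2/3$. Taylor's formula now gives
\[
 \int W(M)\leq\int W'\varpi+\frac14\int\varpi^2
 \leq-\E W(Y)+\frac{d^2}{12}\leq0.4\,d^2+0.46\,s .
\]
Together with~\eqref{eq:slack}, this yields $\nu>\lambda$.

\step{Step 4: the mixed moment for $p\geq2$.}
Let $v$ be as in Lemma~\ref{lem:slab}. It is convex, so a nonempty sublevel set in
$[0,1]$ is an interval $J=[x_1,x_2]$. If $v(x_1)>v(x_2)$, then $x_2=1$ and
$H(x_2)=0$. If $v(x_1)<v(x_2)$, then $H(x_1)=0$. The conclusion of the lemma thus
fails, so $\Prob\{Y\in J\}\leq\Prob\{X\in J\}$. Hence $\E v(X)\leq\E v(Y)$, and
\begin{equation}\label{eq:mixed}
 \E|X-Y|^p\leq\E|Y_1-Y_2|^p<\E|\beta-\alpha|^p .
\end{equation}
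The second inequality holds because the difference of its two sides is
\[
 \frac{p(p-1)}4\iint|x-y|^{p-2}H(x)H(y)\dd x\dd y .
\]

\step{Step 5: erosion.}
It remains to prove $\E|X_1-X_2|^p<\E|X-Y|^p$. The quantile functions $x(u)$ of
$\alpha$ and $y(u)$ of $\beta$ are convex and concave respectively, and $x\leq y$.
For $0\leq\tau<\max(y-x)$, let $J_\tau=\{y-x>\tau\}$, with endpoints $u_-<u_+$.
Consider the region
\[
 \Omega_\tau=\{(u,z):u\in J_\tau,\ x(u)+\tau/2\leq z\leq y(u)-\tau/2\},
\]
of area $A(\tau)$. Its lower and upper heights over a uniform point of $J_\tau$
define an admissible pair, with variables $\alpha_\tau,\beta_\tau,X_\tau,Y_\tau$.
Here $X_\tau$ is the height of a uniform point of $\Omega_\tau$. Put
$T(\tau)=\E|X_\tau-Y_\tau|^p$. Differentiation under the integral gives
\[
 \frac{\mathrm d}{\mathrm d\tau}\iint_{\Omega_\tau\times\Omega_\tau}|z-z'|^p
 =-2A|J_\tau|\,T=(A^2)'\,T .
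\]
So $\E|X_1-X_2|^p$ is a weighted average of the values $T(\tau)$. It suffices to
show that $T$ is strictly decreasing.

Let $\Psi(z)=\int_0^z|t|^p\dd t$. Since $\Psi$ is odd, integration along vertical
chords gives
\[
 T=\frac{\iint_{J_\tau^2}\Psi(y(u)-x(u')-\tau)\dd u\dd u'}
        {\iint_{J_\tau^2}(y(u)-x(u')-\tau)\dd u\dd u'} .
\]
This is a $C^1$ function of $(u_-,u_+,\tau)$, and $u_\pm$ are locally Lipschitz
in $\tau$. The partial derivative in $\tau$ is
$(T-\E|\beta_\tau-\alpha_\tau|^p)|J_\tau|/A$, which is negative
by~\eqref{eq:mixed}.

The endpoint $u_-$ moves only to the right, and only when the chord of
$\Omega_\tau$ over it is a single point. Measure heights from this point, so that
all heights are nonnegative. The partial derivative in $u_-$ is then
$(T-\E X_\tau^p)/|J_\tau|$. Dropping the index $\tau$, we have
\[
 d\,(\E X^p-T)=\E\bigl[\Psi(\beta)-\Psi(\alpha)-\Psi(\beta-\alpha)\bigr].
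\]
The bracket is antisymmetric in $(\alpha,\beta)$ and nonnegative for
$\beta\geq\alpha$. Also $f(z)g(z')\geq f(z')g(z)$ for $z\leq z'$. So the
expectation is nonnegative, and the motion of $u_-$ does not increase $T$. The
endpoint $u_+$ is symmetric. Thus $T'<0$ almost everywhere.
\end{proof}

\section{The logarithmic case}\label{sec:log}

\begin{proposition}[boundary estimate]\label{prop:logB}
$\E\log|B_1-B_2|\geq-\frac32+0.68\,\delta$.
\end{proposition}

\begin{proof}
A convex curve has length at most $2\pi R$ in a disc of radius $R$, so
\begin{equation}\label{eq:smallball}
 \Prob\{|B-z|\leq R\}\leq\pi R\qquad(z\in\R^2).
\end{equation}
This gives uniform integrability of the logarithm. By approximation we may assume
that $\partial K$ is smooth with positive curvature.

\step{Step 1: the cap identity.}
Let $s<s'<s+2$ be arc-length parameters of two boundary points, and let $t$ be
their distance. Let $\alpha_1,\alpha_2\in(0,\pi)$ be the angles between the chord
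and the arc from $s$ to $s'$. The two caps have half-perimeters $a=(s'-s+t)/2$
and $b=1+t-a$. Put
\[
 x=a-t,\qquad y=b-t,\qquad\tau=\tan\frac{\alpha_1}2\tan\frac{\alpha_2}2 .
\]
Then $x+y+t=1$ and $ab=t+xy$. Let $\EL$ denote expectation over an isotropic
uniform oriented line meeting $K$. Its law is
$\sin\alpha_1\sin\alpha_2\dd s\dd s'/(4t)$; see~\cite{San}. Hence
$\E\Phi=\EL[t\Phi/(\sin\alpha_1\sin\alpha_2)]$ for functions $\Phi$ of $(B_1,B_2)$.
Crofton's formulas give
\begin{equation}\label{eq:crofton}
 \EL t=\frac\pi2\delta,\qquad
 \E|B_1-B_2|=2\EL\Bigl[\Bigl(x+\frac t2\Bigr)\Bigl(y+\frac t2\Bigr)\Bigr]
 =\EL\Bigl[2xy+t-\frac{t^2}2\Bigr].
\end{equation}

Let $\psi(0)=0$ and $\psi'=\phi$. We have $\partial_{s'}t=\cos\alpha_2$,
$\partial_{s'}a=\cos^2(\alpha_2/2)$, and $\partial_{s'}\alpha_1=\sin\alpha_2/t$.
The functions $\psi(a)\cos^2(\alpha_1/2)$ and $\psi(t)\cos\alpha_1$ vanish at
$s'=s$ and $s'=s+2$. Integrating their derivatives in $s'$, and also reversing the
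orientation, we obtain
\[
 \EL\frac{t\phi(a)}\tau=2\EL\psi(a),\quad
 \EL[t\phi(b)\tau]=2\EL\psi(b),\quad
 \EL[t\phi(t)\cot\alpha_1\cot\alpha_2]=\EL\psi(t).
\]
The last of these is Pleijel's identity~\cite{Ple}. Since
$(1+\cos\alpha_1\cos\alpha_2)/(\sin\alpha_1\sin\alpha_2)=(\tau+1/\tau)/2$, they
combine to give
\begin{equation}\label{eq:cap}
 \E\phi(|B_1-B_2|)=\EL\Bigl[\psi(a)+\psi(b)-\psi(t)
 -\frac t2\Bigl(\frac{N_a}\tau+N_b\tau\Bigr)\Bigr],
\end{equation}
where $N_a=\phi(a)-\phi(t)$ and $N_b=\phi(b)-\phi(t)$.

\step{Step 2: separation of a nonnegative part.}
Take $\phi(t)=\log t+1-t$ and $\psi(t)=t\log t-t^2/2$. Put
$e=N_a(1/\tau-1)+N_b(\tau-1)$. Adding~\eqref{eq:cap} and the second formula
in~\eqref{eq:crofton} gives
\begin{align*}
 \E\log|B_1-B_2|+\frac32
 &=\EL\Bigl[a\log a+b\log b+3xy+\frac32t-t^2-\frac t2(\log ab+e)\Bigr]\\
 &=\EL\Bigl[\chi(x)+\chi(y)+\frac t2\,\Pi\Bigr],
\end{align*}
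where
\[
 \chi(z)=(1-z)\log(1-z)+z-z^3,\qquad
 \Pi=-\log(t+xy)+6xy+4t-1-2t^2-e .
\]
Given the direction of the line, $x$ is distributed as $G(U)$, with $G$ the convex
function of Section~\ref{sec:geometry}. So $x$ has a decreasing density on
$[0,1]$. Since
\[
 \int_0^z\chi=\frac{(1-z)^2}2\Bigl(-\log(1-z)-z-\frac{z^2}2\Bigr)\geq0,
\]
we get $\EL\chi(x)=\EL\chi(y)\geq0$. As $0.87\cdot\pi/4>0.68$, it now suffices to
prove that $\Pi\geq0.87$.

\step{Step 3: the pointwise bound.}
If $\tau<1$, the first cap lies in the triangle with base $t$ and base angles
$\alpha_1,\alpha_2$, whose half-perimeter is $t/(1-\tau)$. Hence $\tau\geq x/a$ in
all cases, and symmetrically $\tau\leq b/y$. Since $N_a,N_b\geq0$, the quantity
$e$ is convex in $\tau$. By symmetry it is enough to bound it at $\tau=x/a$.
There $e=tN_a/x-rN_b$, with $r=t/a\in[t,1]$. The trapezoid bound for the convex
function $\phi'$ and the concavity of $\phi$ give
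\[
 \frac{tN_a}x\leq\frac{1+r}2-t,\qquad
 rN_b\geq-\phi(t)\frac{ry}{1-t}=-\phi(t)\frac{r-t}{1-t}.
\]
Both bounds are affine in $r$. Evaluating at $r=t$ and $r=1$, we get
\[
 e\leq\max\Bigl\{\frac{1-t}2,\ 2(1-t)+\log t\Bigr\}.
\]
For $t\leq\frac16$ the first entry is the larger. As $6z-\log z\geq1+\log6$,
\[
 \Pi\geq\log6-\tfrac12-\tfrac32t-2t^2>0.98 .
\]
For $t\geq\frac16$ we have $-\log(t+xy)+6xy\geq-\log t$, so
\[
 \Pi\geq\min\bigl\{-\log t+\tfrac92t-\tfrac32-2t^2,\ -2\log t+6t-3-2t^2\bigr\}.
\]
On $[\frac16,1]$ the first function has minimum $0.873\ldots$, at
$t=(9-\sqrt{17})/16$. The second has minimum $0.886\ldots$, at $t=\frac12$.
\end{proof}

For thin bodies the interior estimate needs a well-chosen direction. We include
negative exponents for later use. For $-1<p\leq0$ put
\[
 j_p(x,y)=\varphi_p\bigl(\sqrt{x^2+y^2}\bigr)-\varphi_p(|x|)\geq0,\qquad
 c_p=\int_\R j_p(x,1)\dd x .
\]
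The constant $c_p$ is positive and continuous in $p$, and $c_0=\pi$.

\begin{lemma}[choice of an axis]\label{lem:axis}
Let $-1<p\leq0$. There is a direction, with width $w$ and rescaled projection $X$
of $I$ having density $h$ on $[0,1]$, such that
\[
 \E\varphi_p(|I_1-I_2|)\leq\E\varphi_p(w|U_1-U_2|)-\frac u3-8m^2
 +\frac{2c_p}{(p+2)(p+3)}\,\kappa\,\delta^{1+p}.
\]
Here $m=\E X-\frac12$, $u=1-12\E(X-\frac12)^2\geq0$, and
$\kappa=w^{-2-p}\int h^{3+p}\leq\pi^2/2$. Moreover,
\begin{equation}\label{eq:L2}
 \int(h-1)^2\leq12m^2+\tfrac23u .
\end{equation}
\end{lemma}

\begin{proof}
The density $\varrho$ of $Z=I_1-I_2$ is even and log-concave. Put
$\rho(z)=\int_0^\infty\varrho(tz)t^{p+1}\dd t$. By Ball's theorem~\cite{Ball},
$\rho^{-1/(p+2)}$ is a norm; its unit ball is a dilate of a radial mean body of
Gardner and Zhang~\cite{GZ}. Choose coordinates in which $\rho(e_\theta)$ is
minimal at $\theta=\pi/2$. The unit ball has a horizontal support line at the
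corresponding point, so
$\rho(e_\theta)\leq\rho(e_{\pi/2})|\sin\theta|^{-p-2}$. In polar coordinates,
\[
 \E j_p(Z)=-\int_0^{2\pi}\varphi_p(|\cos\theta|)\rho(e_\theta)\dd\theta
 \leq2c_p\,\rho(e_{\pi/2}).
\]
Integration along vertical chords gives
$\rho(e_{\pi/2})=\kappa\delta^{1+p}/((p+2)(p+3))$. So our axis minimizes $\kappa$,
and comparison with the direction of a diameter gives $\kappa\leq2/D^2\leq\pi^2/2$.

Next let $V(x)=\E\log|x-U|$, so that $V''\geq4$. Lemma~\ref{lem:concave}(b),
applied to $V-2(x-\frac12)^2$, gives $\int V(h-1)\leq-u/6$. The classical
Chebyshev expansion $\log|x-y|=-\log2-\sum_{k\geq1}\frac2kT_k(x)T_k(y)$ on
$[-1,1]$, with only the term $k=1$ kept, gives
\[
 \iint\log|x-y|\,(h(x)-1)(h(y)-1)\dd x\dd y\leq-8m^2 .
\]
Thus $\E\log|X_1-X_2|\leq\E\log|U_1-U_2|-u/3-8m^2$. The function
$\varphi_p(wt)-\log t$ increases on $(0,1]$. By Lemma~\ref{lem:concave}(c), the
same inequality therefore holds with $\varphi_p(wt)$ in place of $\log t$. This
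proves the main estimate.

Finally, the component of $h$ orthogonal to affine functions has squared norm
$\int(h-1)^2-12m^2$. For $h=\Lambda_s$ this is $\frac43s(1-s)$, and $u=2s(1-s)$.
The squared norm is convex under mixtures and $u$ is affine, which
gives~\eqref{eq:L2}.
\end{proof}

\begin{proposition}[interior estimate]\label{prop:logI}
$\E\log|I_1-I_2|\leq-\frac32+0.67\,\delta$.
\end{proposition}

\begin{proof}
Write $Q=\E\log|I_1-I_2|+\frac32$.

\step{Step 1: $\delta\geq1/36$.}
Every real random variable $\xi$ of finite variance satisfies
$\E\log|\xi_1-\xi_2|\leq\frac12\log\Var\xi-\frac14$, with equality for the
semicircle law~\cite[Chapter~5]{HP}. Apply this to each projection and average
over $\theta$. The mean of $\log|\cos\theta|$ is $-\log2$, and the mean of
$\log\lambda(\theta)$ is $\log\frac{\lambda_1+\lambda_2}2$. Hence
\[
 Q\leq\tfrac54-\tfrac12\log12+\log(\lambda_1+\lambda_2)\leq0.0076+\log S(\delta).
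\]
The right side is convex in $\delta$. It is less than $0.0183<0.67/36$ at
$\delta=1/36$, and less than $0.2122<0.67/\pi$ at $\delta=1/\pi$.

\step{Step 2: $\delta\leq1/36$.}
Apply Lemma~\ref{lem:axis} with $p=0$, and put $\Gamma=-\log w+u/3+8m^2$.
By~\eqref{eq:variance},
\[
 \Gamma\geq\tfrac13\bigl(1-w^2(1-u)\bigr)\geq\tfrac\pi6\delta .
\]
Since $h\leq2$, we have $\int h^3\leq1+4\int(h-1)^2$, so~\eqref{eq:L2} gives
$\kappa\leq\exp(8\Gamma)$. Therefore
\[
 Q\leq-\Gamma+\frac\pi3\delta\min\{\exp(8\Gamma),\pi^2/2\}.
\]
This is negative for $\Gamma\geq0.2$. The convex function
$-\Gamma+\frac\pi3\delta\exp(8\Gamma)$ is negative at $\Gamma=0.2$. At
$\Gamma=\pi\delta/6$ it is at most
$\delta(\frac\pi3\exp(\pi/27)-\frac\pi6)<0.66\,\delta$.
\end{proof}

\section{Exponents between zero and one}\label{sec:small}

Put $\mathcal D(R)=\Prob\{|B_1-B_2|>R\}-\Prob\{|I_1-I_2|>R\}$, so that
\begin{equation}\label{eq:layer}
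 \Delta_p=\int_0^DR^{p-1}\mathcal D(R)\dd R .
\end{equation}
Place a diameter of $K$ on $[0,D]\times\{0\}$. The boundary consists of the graphs
of $u_1$ and $-u_2$, where the $u_i$ are concave and vanish at $0$ and $D$. Split
the law of $B$ as $\mu_0+\mu_1$, where $\mu_0$ is $\frac12\dd x$ on each graph.
The masses of $\mu_0$ and $\mu_1$ are $D$ and $\varepsilon=1-D$.

\begin{lemma}[projection onto a diameter]\label{lem:diameter}
We have $\varepsilon\leq\delta/D^2$. For $R\geq0$, with $x,x'$ denoting abscissas,
\begin{equation}\label{eq:diameter}
 (\mu_0\otimes\mu_0+2\mu_0\otimes\mu_1)\{|x-x'|>R\}
 \geq(1-\varepsilon^2)(1-R/D)_+^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $u_i$ is a mixture of triangular functions of height
$k_i=\frac2D\int u_i$. By convexity of arc length, as in~\cite[(3.7)]{LSX}, its
graph has length at most $k_i+\sqrt{D^2+k_i^2}$. Since $k_1+k_2=2\delta/D$, this
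gives
\[
 \varepsilon+\varepsilon^2\leq\varepsilon/D\leq\delta/D^2+(\delta/D^2)^2,
\]
which proves the first claim.

The projection of $\mu_1$ has density $\frac12\sum_ic(u_i')$, where
$c(z)=\sqrt{1+z^2}-1$. We claim that, for $u=u_i$, the average of $c(u')$ over
$J=[m,D-m]$ is at most its average over $[0,D]\setminus J$. By reflection assume
$\int_Ju'\geq0$. Let $u'$ decrease from $a\geq0$ to $-b$ on $J$. On $[0,m]$ the
slope is at least $a$. On $[D-m,D]$ its mean is at most $-a$, because
$u(D-m)\geq u(m)\geq ma$, and also at most $-b$. So the outer average is at least
$\frac12(c(a)+c(\max\{a,b\}))$. If $b\leq a$, the inner average is at most $c(a)$.
If $b>a$, bound $c$ by its chord on $[-b,a]$. This chord decreases and the mean
slope on $J$ is nonnegative, so the inner average is at most
$\frac12(c(a)+c(b))$. This proves the claim.

The function $x'\mapsto\mu_0\{|x-x'|>R\}$ increases with $|x'-D/2|$. By the claim,
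its average under $\mu_1$ is at least its average under $\mu_0$, which is
$D(1-R/D)_+^2$. Since $D^2+2\varepsilon D=1-\varepsilon^2$, we
obtain~\eqref{eq:diameter}.
\end{proof}

\begin{lemma}[short and long distances]\label{lem:ranges}
For $0<R_1\leq\frac65\delta$ and for $R>0$ respectively,
\[
 \int_0^{R_1}(R_1-R)\frac{\mathcal D(R)}R\dd R\leq0,\qquad
 \mathcal D(R)\geq-\frac CR,\quad\text{where }C=\frac{128}{135}\,\frac{\delta^2}{D^3}.
\]
\end{lemma}

\begin{proof}
\step{Step 1: short distances.}
A chord is no longer than its arc, so $\Prob\{|B_1-B_2|\leq R\}\geq R$ for
$R\leq1$. The density of $I_1-I_2$ at $z$ is $\delta^{-2}\int(\sigma-|z|)_+$,
where $\sigma$ runs over the lengths of the chords parallel to $z$. By
Lemma~\ref{lem:concave}(a) this is at most $\delta^{-1}(1-|z|w/(2\delta))^2$, with
$w$ the width across $z$. Integrating with the help of~\eqref{eq:width}, we get
\[
 \frac{\mathcal D(R)}R\leq\pi r-\frac43r^2+\frac\pi{16}r^3-1,\qquad r=R/\delta .
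\]
With $r_1=R_1/\delta$, the integral in the lemma is therefore at most
\[
 -R_1^2\Bigl(\frac12-\frac\pi6r_1+\frac19r_1^2-\frac\pi{320}r_1^3\Bigr).
\]
The bracket decreases on $[0,\frac65]$ and exceeds $0.014$ at $\frac65$.

\step{Step 2: long distances.}
By Lemma~\ref{lem:concave}(c) and~\eqref{eq:diameter},
\[
 -\mathcal D(R)\leq\varepsilon^2(1-R/D)_+^2+\Prob\{|x-x'|\leq R<|I_1-I_2|\},
\]
where $x,x'$ are the abscissas of $I_1,I_2$. The first term is at most
$4D\varepsilon^2/(27R)\leq4\delta^2/(27D^3R)$. If $l(y)$ is the length of the
horizontal chord at height $y$, the second is at most
\[
 \frac2{\delta^2}\iint\min\{l(y),l(y')\}
 \Bigl(R-\sqrt{(R^2-(y-y')^2)_+}\Bigr)\dd y\dd y' .
\]
The integral of the last bracket over $[0,\eta]^2$ is at most $\eta^4/(8R)$. To
see this, take $R=1$. For $\eta\leq1$ use $1-\sqrt{1-z^2}\leq(z^2+z^4)/2$. For
$\eta\geq1$ the integral is $\eta^2-\frac\pi2\eta+\frac23$, whose derivative is
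less than $\eta^3/2$.

Now write the minimum as an integral over the level sets $\{l>s\}$. Their lengths
$\eta(s)$ form a concave function on $[0,D]$ with integral $\delta$. By
Lemma~\ref{lem:concave}(a), the second term is at most
$\int\eta^4/(4R\delta^2)\leq4\delta^2/(5D^3R)$. Finally,
$\frac4{27}+\frac45=\frac{128}{135}$.
\end{proof}

\begin{proposition}\label{prop:small}
$\Delta_p>0$ for $0<p<1$.
\end{proposition}

\begin{proof}
\step{Step 1: a lower bound for $\Delta_1$.}
By Shen's theorem~\cite{Shen2}, $\E|B_1-B_2|>P(K)/6=\frac13$. The left inequality
in~\eqref{eq:gini} and Lemma~\ref{lem:variance} give $\E|I_1-I_2|\leq L(\delta)/3$.
Using also the remainder in~\eqref{eq:gini}, we have
\[
 \Delta_1\geq\frac{1-L(\delta)}3,\qquad
 \Delta_1\geq\frac{\delta^2}{12}\int_0^\pi\frac{\dd\theta}w\geq\frac{\pi^2\delta^2}{24}.
\]
The function $L$ is convex, with $L(0)=1$, $L(0.06)<0.9665$, $L(0.1)<0.949$, and
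$L(0.25)<0.935$. Use the first bound for $\delta\leq0.25$ and the second beyond:
\begin{equation}\label{eq:budget}
 \Delta_1\geq\begin{cases}
 0.186\,\delta,&\delta\leq0.06,\\
 0.17\,\delta,&\delta\leq0.1,\\
 0.017,&\delta\geq0.1.\end{cases}
\end{equation}

\step{Step 2: the secant.}
Let $R_0=\frac65\delta<D$. Write $R^p=k_0+k_1R+e(R)$ with $e(R_0)=e(D)=0$; then
$k_0,k_1>0$. By~\eqref{eq:layer},
\[
 \Delta_p=k_0\Delta_0+k_1\Delta_1+\int_0^De(R)\frac{\mathcal D(R)}R\dd R .
\]
On $[0,R_0]$ the function $-e$ is convex and decreasing, and it vanishes at $R_0$.
It is thus a positive mixture of functions $(R_1-R)_+$ with $R_1\leq R_0$. By
Lemma~\ref{lem:ranges}, this part of the integral is nonnegative. On $[R_0,D]$,
convexity of $R^p$ as a function of $\log R$ gives
\[
 0\leq\frac{e(R)}{k_1}\leq\bar e(R):=(D-R_0)\frac{\log(R/R_0)}{\log(D/R_0)}-(R-R_0).
\]
Put $r=R_0/D$ and $x=\log(1/r)$. Direct integration gives
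\[
 J:=\int_{R_0}^D\frac{\bar e(R)}{R^2}\dd R=\frac{2\cosh x-2}x-x
 =\sum_{n=3,5,7,\dots}\frac{2x^n}{(n+1)!}.
\]
By Lemma~\ref{lem:ranges}, $\Delta_p\geq k_0\Delta_0+k_1(\Delta_1-CJ)$.
Propositions~\ref{prop:logB} and~\ref{prop:logI} give $\Delta_0>0$, so it remains
to check that
\[
 CJ=\frac{64}{81}\,\frac{\delta\,rJ}{D^2}=\frac{160}{243}\,\frac{r^2J}D
\]
does not exceed the right side of~\eqref{eq:budget}.

\step{Step 3: the three ranges of $\delta$.}
Recall that $D\geq2/\pi$, and that $D^2(1-D)\leq\delta$ by
Lemma~\ref{lem:diameter}.

If $\delta\leq0.06$, then $D\geq0.93$. Comparison of power series gives
\[
 rJ\leq\exp(-x)\Bigl(\frac{\sinh x}4+\frac{x^3}{24}+\frac{x^5}{1440}\Bigr)
 \leq0.125+0.057+0.015<0.2 .
\]
Hence $CJ\leq0.183\,\delta$.

If $0.06\leq\delta\leq0.1$, then $D\geq0.86$ and $r\geq0.072$. Here
\[
 rJ\leq\tfrac r2(\sinh x-x)=\tfrac14(1-r^2+2r\log r)\leq0.155,
\]
because the last function decreases in $r$. Hence $CJ\leq0.166\,\delta$.

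If $\delta\geq0.1$, we bound $r^2J$ termwise. The term with index $n$ is largest
at $x=n/2$. These maxima are less than $0.01401$, $0.00183$, and $0.0003$ for
$n=3,5,7$, and each is less than a quarter of the preceding one. So
$r^2J\leq0.0163$ and $CJ\leq0.0169$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

Integrating Proposition~\ref{prop:one} over directions gives $\Delta_p>0$ for
$p\geq1$. Propositions~\ref{prop:logB} and~\ref{prop:logI} give
$\Delta_0\geq\delta/100$, which is the bound stated in Theorem~\ref{thm:main}
since $\delta=4|K|/P(K)^2$. With Proposition~\ref{prop:small}, all $p\geq0$ are
covered.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
(a) Otherwise there is a sequence of bodies with $\delta\to0$, and of exponents
$p\to\bar p$ in $[p_1,0]$, along which $\Delta_p\leq0$. We use the coordinates of
Section~\ref{sec:small}. By Lemma~\ref{lem:diameter}, $\varepsilon=O(\delta)$ and
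$D\to1$.

By~\eqref{eq:smallball}, the contribution of $\mu_1\otimes\mu_1$ to
$\E\varphi_p(|B_1-B_2|)$ is at least
\[
 -\varepsilon\int_0^1R^{p-1}\min\{\varepsilon,\pi R\}\dd R=-o(\delta^{1+p}).
\]
For the remaining pairs replace the distance by $|x-x'|$ and
apply~\eqref{eq:diameter}, but keep the term $j_p$ for $\mu_0$-pairs on opposite
graphs. Since $\varphi_p\leq0$ on $(0,1]$, we obtain
\[
 \E\varphi_p(|B_1-B_2|)\geq\E\varphi_p(D|U_1-U_2|)+\mathcal J-o(\delta^{1+p}),
\]
where
\[
 \mathcal J=\frac12\int_0^D\!\!\int_0^Dj_p\bigl(x-x',u_1(x)+u_2(x')\bigr)\dd x\dd x'\geq0 .
\]
Now apply Lemma~\ref{lem:axis}. Since $\gamma_p\geq1$, we have
$\E\varphi_p(D|U_1-U_2|)-\E\varphi_p(w|U_1-U_2|)\geq\log(D/w)$, and so
\begin{equation}\label{eq:thin}
 0\geq\Delta_p\geq\log\frac Dw+\frac u3+8m^2+\mathcal J
 -\frac{2c_p\kappa\,\delta^{1+p}}{(p+2)(p+3)}-o(\delta^{1+p}).
\end{equation}
The first four terms are nonnegative and $\kappa$ is bounded. Hence $w\to1$ and
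$u,m\to0$. By~\eqref{eq:L2}, $h\to1$ in $L^2$, and so $\kappa\to1$.

The bodies collapse onto their diameters and $w\to1$, so the angle between the
axis and the diameter tends to zero. Therefore the concave densities
$(u_1+u_2)/\delta$ converge weakly to $1$, and hence locally uniformly on $(0,1)$.
The bounded concave functions $u_i/\delta$ are locally equicontinuous. Substitute
$x'=x+\delta z$ in $\mathcal J$. Since $j_p$ is homogeneous of degree $p$, Fatou's
lemma gives $\liminf\mathcal J/\delta^{1+p}\geq c_{\bar p}/2$.
Now~\eqref{eq:thin} forces $(\bar p+2)(\bar p+3)\leq4$. This means
$\bar p\leq p_*$, a contradiction.

(b) For fixed $-1<p<0$ and $|y|\leq1$,
\[
 \E j_p(U_1-U_2,y)=\int_{-1}^1(1-|x|)j_p(x,y)\dd x=c_p|y|^{1+p}+O(|y|^{2+p}).
\]
Take $K=[0,1]\times[0,\eta]$. Pairs with one point on a short side contribute
$O(\eta)$, and pairs with both points on short sides contribute $O(\eta^{2+p})$.
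Two points on the long sides have vertical distance $0$ or $\eta$ with equal
probabilities, while for two interior points it is $\eta|U_1-U_2|$. Hence
\[
 \Delta_p=c_p\Bigl(\frac12-\frac2{(p+2)(p+3)}\Bigr)\eta^{1+p}+O(\eta).
\]
For $p<p_*$ this is negative when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only negative exponents remain. Theorem~\ref{thm:thin}(a) with $p_1=-\frac14$
covers all bodies with $\delta\leq\delta_0$, for some absolute $\delta_0>0$. Let
$\delta\geq\delta_0$. By~\eqref{eq:smallball} and the bound
$\Prob\{|I_1-I_2|\leq R\}\leq\pi R^2/\delta$, we have
$|\mathcal D(R)|\leq\pi R/\delta_0$ on $[0,1]$. For $-\frac14\leq p<0$,
formula~\eqref{eq:layer} gives
\[
 \Delta_p\geq\Delta_0-\frac\pi{\delta_0}\int_0^1(R^p-1)\dd R
 \geq\frac{\delta_0}{100}-\frac{\pi|p|}{\delta_0(1+p)} .
\]
This is positive once $|p|$ is smaller than an absolute constant.
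\end{proof}

\section{Conclusion}\label{sec:conclusion}

The planar inequality holds for every positive moment, which includes the range
$p\geq1$ conjectured in~\cite{Lot26} and left open in~\cite{Kuk}. It also holds
for the logarithm. In other words, normalized arc length always has smaller
logarithmic energy than normalized area.

For negative exponents our answer is incomplete. The infimum of the admissible
constants $p_0$ in Theorem~\ref{thm:main} lies in $[p_*,0)$, and we have not
determined it. We conjecture that $\Delta_p(K)>0$ for every $K$ and every
$p\geq p_*$. By Theorem~\ref{thm:thin}, for each $p>p_*$ any counterexamples are
confined to a compact family of shapes. The endpoint $p=p_*$ is not settled here
even for thin bodies.

\appendix
\section{Proof of the slab lemma}\label{app:slab}

Write $J=[c-l,c+l]$. Let $f_0,g_0,\bar H$ be the averages of $f,g,H$ over $J$, and
put $q_0=(f_0+g_0)/2$ and $\sigma=f_0-g_0$. Then $H(x_2)-H(x_1)=2l\sigma$. By
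reflection we may assume $\sigma\geq0$. We must show that $\sigma>0$ and
$v(c-l)>v(c+l)$. For $t\geq0$ put
\begin{gather*}
 m_+=1-M(c+t),\qquad m_-=M(c-t),\qquad H_\pm=H(c\pm t),\\
 \Sigma(t)=\E(Y-c-t)_+-\E(c-t-Y)_+,\qquad s(t)=-\Sigma'(t)=m_+-m_-,\\
 \Theta(t)=q_0\int_{|x-c|>t}H\dd x-\tfrac12(m_++m_-)(H_++H_-).
\end{gather*}
Let $t_0=\min\{c,1-c\}\geq l$.

\step{Step 1: two properties of $\Theta$.}
To the left of $J$ we have $f\geq f_0$ and $g\leq g_0$, so
\[
 q_0H+\sigma M=f_0F-g_0G\leq fF-gG=(MH)'.
\]
To the right of $J$, similarly, $q_0H-\sigma(1-M)\leq-((1-M)H)'$. Integrating over
the two tails gives
\begin{equation}\label{eq:A1}
 \Theta(t)\leq\sigma\Sigma(t)+\tfrac12s(t)(H_+-H_-),\qquad l\leq t\leq t_0 .
\end{equation}
Next put $A_1(t)=1-G(c+t)+F(c-t)$ and $A_2(t)=1-F(c+t)+G(c-t)$. Then
\[
 \Theta=q_0\int_t^\infty(A_1-A_2)-\tfrac14(A_1^2-A_2^2),\qquad
 2\Theta'=A_1(-A_1'-2q_0)+A_2(2q_0+A_2').
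\]
On $[l,t_0]$ we have $-A_1'\geq2q_0\geq-A_2'$. So $\Theta$ increases there.

\step{Step 2: use of the hypothesis.}
The inequality $\Prob\{Y\in J\}>\Prob\{X\in J\}$ says that $q_0d>\bar H$. Passing
to complements, it also says that $\int_{|x-c|>l}H>d(m_++m_-)$, with $m_\pm$ taken
at $t=l$. Put $\zeta=\bar H-\frac12(H(x_1)+H(x_2))\geq0$. Then
\[
 \sigma\bigl(\Sigma(l)+ls(l)\bigr)\geq\Theta(l)>\zeta(m_++m_-)\geq0 .
\]
In particular $\sigma>0$, and $\Theta>0$ on $[l,t_0]$. Since $m_\pm\geq H_\pm/2$,
we have $m_++m_-\geq l\sigma$ at $t=l$. Therefore
\begin{equation}\label{eq:A2}
 \Sigma(l)+ls(l)>l\zeta\geq0 .
\end{equation}

\step{Step 3: the sign of $\Sigma$.}
On $[t_0,\infty)$ the function $\Sigma$ is nonnegative if $c\leq\frac12$, and
increasing if $c\geq\frac12$. So if $\Sigma$ took a negative value on
$[l,\infty)$, it would attain its minimum over this ray at some $t\in[l,t_0]$. If
$t>l$, then $s(t)=0$, and~\eqref{eq:A1} contradicts $\Theta(t)>0$. If $t=l$, then
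$s(l)\leq0$, which contradicts~\eqref{eq:A2}. Thus $\Sigma\geq0$ on $[l,\infty)$.

For $0\leq t\leq l$, concavity of $F$ and convexity of $G$ give
$s(t)\geq s(l)-k(t)$, where
\[
 k(t)=\tfrac12\bigl(H(c+t)+H(c-t)-H(x_1)-H(x_2)\bigr).
\]
The function $k$ decreases on $[0,l]$ and has average $\zeta$. Hence
\[
 \Sigma(t)\geq\Sigma(l)+(l-t)(s(l)-\zeta)
 =\frac tl\,\Sigma(l)+\Bigl(1-\frac tl\Bigr)\bigl(\Sigma(l)+ls(l)-l\zeta\bigr).
\]
By~\eqref{eq:A2}, $\Sigma\geq0$ everywhere and $\Sigma(0)>0$.

\step{Step 4: conclusion.}
The function $\chi(z)=|z+l|^p-|z-l|^p$ is odd, and $\chi'(0)>0$. Since $p\geq2$,
we have $\chi''\geq0$ on $[0,\infty)$. Taylor's formula gives
\[
 v(c-l)-v(c+l)=\E\chi(Y-c)=\chi'(0)\Sigma(0)+\int_0^\infty\chi''(t)\Sigma(t)\dd t>0 .
\]
This proves Lemma~\ref{lem:slab}.\qed

\end{document}
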